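\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Poincar\'e square series of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define Poincar\'e square series of weight $k>g$ for the genus $g$ Weil representation of an even lattice. For $k\ge g+2$ they are holomorphic, and we give a finite formula for their Fourier coefficients, which are rational. We prove that their cuspidal projections span the cusp space of every lattice if and only if $k>3g/2$. In that range an explicit finite set of indices is enough. This extends a theorem of Williams, who treated $g=1$ and $k\ge 5/2$.
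\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an even lattice of signature $(b^+,b^-)$, with quadratic form $q$ and discriminant group $A=\Lambda'/\Lambda$. For each $g\ge1$, the metaplectic group $\tilde\Gamma=Mp_{2g}(\Z)$ acts on $\C[A^g]$ by the \textbf{Weil representation} $\rho$. We write $M_k(\rho)\supseteq S_k(\rho)$ for the spaces of Siegel modular forms and cusp forms of weight $k\in\frac12\Z$ for $\rho$, and we assume that
$$2k\equiv b^+-b^- \pmod 4.$$
(The other parity is covered in Remark \ref{rem:parity}. Replacing $q$ by $-q$ gives the dual representation.)

In genus one, Williams \cite{W1} constructed modular forms $Q_{k,m,\beta}$ of every weight $k\ge5/2$, called Poincar\'e square series. He gave a formula for their coefficients, similar to that of Bruinier and Kuss \cite{BK} for Eisenstein series, and proved that their span contains $S_k(\rho)$. He later treated the other parity \cite{W3} and computed the series of weights $3/2$ and $2$, where the spanning property was left open \cite[Section 4]{W2}. In higher genus, scalar-valued series of this type go back to B\"ocherer \cite{Bo1} and Ziegler \cite{Zi}, who work in level one and large weight.

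In this note we extend the theorem of \cite{W1} to every genus and find the exact range of weights in which it is true. An \textbf{index} of rank $h$ is a pair $(m,\beta)$, where $\beta\in A^h$ and $m$ is a positive definite $h\times h$ matrix such that $m-\frac12(\langle\beta_i,\beta_j\rangle)$ is half-integral. For $0\le h\le g<k$ we consider
$$Q_{k,m,\beta}(Z)=\sum_{M\in\tilde\Gamma_\infty\backslash\tilde\Gamma}\Big(\sum_{\lambda\in\Z^{h\times g}}e^{2\pi i\tr(\lambda^tm\lambda Z)}\,\fe_{\beta\lambda}\Big)\Big|_{k,\rho}M,$$
using Hecke summation where necessary. Let $N$ be a squarefree integer divisible by all primes dividing $2|A|$. Keeping only those $\lambda$ that have rank $h$ modulo every $p\mid N$ gives a series $Q^N_{k,m,\beta}$, which is a finite $\Z$-linear combination of Poincar\'e square series. Call an index of rank $h$ \textbf{small} if $h=0$ or
$$\det m\le\Big(\frac{\eta_h\,k}{2\pi\sqrt3}\Big)^h,$$
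where $\eta_h$ is Hermite's constant. There are finitely many small indices modulo $GL_h(\Z)$. Finally, let $M_k^0(\rho)\supseteq S_k(\rho)$ be the space of modular forms whose coefficient $c(T,\gamma)$ vanishes whenever some $u\in\Z^g$ satisfies $Tu=0$ and $\gamma u\ne0$. For $g=1$ these are the forms with constant term in $\C\fe_0$.

\begin{thm}\label{thm:main}
Let $g\ge1$ and $k>g$. All indices below have rank at most $g$.

(i) If $k\ge g+2$, then every $Q_{k,m,\beta}$ lies in $M_k^0(\rho)$. Its Fourier coefficients are rational and are given by the finite formulas of Propositions \ref{prop:eis} and \ref{prop:coeff}.

(ii) If $k>3g/2$, then for every lattice the cuspidal projections of the series $Q^N_{k,m,\beta}$ with small index of rank $g$ span $S_k(\rho)$. If also $k\ge g+2$, then these series are themselves cusp forms, and the $Q^N_{k,m,\beta}$ with small index of any rank span $M_k^0(\rho)$. In particular, the span of the Poincar\'e square series is then exactly $M_k^0(\rho)$.

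(iii) If $k\le3g/2$, then there is a lattice with a nonzero cusp form in $S_k(\rho)$ that is orthogonal to every $Q_{k,m,\beta}$.
\end{thm}

Only three pairs $(g,k)$ satisfy $3g/2<k<g+2$, namely $(1,2)$, $(1,5/2)$ and $(2,7/2)$. For these the series need not be holomorphic. The corrections in genus one are computed in \cite{W1,W2}; for $(2,7/2)$ we prove the spanning statement but give no coefficient formula. The case $g=1$ of the theorem answers the question of \cite{W2} positively in weight $2$ and negatively in weight $3/2$.

The proof in \cite{W1} is an infinite M\"obius inversion, which requires absolute convergence. We invert only at the primes dividing $N$, and show that the remaining primes contribute the value of a standard $L$-function at $k-g$. This uses an identity of the type found by Andrianov \cite{An}; see also \cite{PR,S2}. We derive it from the doubling integral, as in \cite{Bo1,GS}. The same $L$-value governs the basis problem for theta series \cite{Bo2}. Its nonvanishing for $k>3g/2$ is deduced from the classification theorems of Arthur \cite{Ar} and Gan--Ichino \cite{GI}. The examples in (iii) come from Ikeda and Miyawaki lifts; Ikeda lifts were used in a similar way for theta series in \cite{KS}.

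One motivation is that the generating series of special cycles of codimension $g$, on a Shimura variety of signature $(n,2)$, is modular of weight $1+n/2$ for $\rho$ \cite{BR} and satisfies the support condition defining $M_k^0(\rho)$. Theorem \ref{thm:main} describes this space explicitly when $n\ge\max(3g-1,2g+2)$. Other approaches include formal Fourier--Jacobi series \cite{BR}, which give an algorithm rather than a formula, and theta series, which span under conditions on the lattice (see \cite{Mu} for $g=1$).

\tableofcontents

\section{Notation}

We put $e=b^++b^-$ and $\sigma=b^+-b^-$. The hyperbolic plane is $H$, and $H(M)$ is its rescaling by $M$. Tuples of vectors are rows, so matrices act on them from the right, and $q(x)=\frac12(\langle x_i,x_j\rangle)_{i,j}$. The half-integral symmetric $g\times g$ matrices form a lattice $\mathcal S$. We write $T[u]=u^tTu$, and $\ee(X)=e^{2\pi i\tr X}$ for a square matrix or scalar $X$. Points of the Siegel half-space $\HH_g$ are $Z=X+iY$, and
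$$\Gamma_g(s)=\pi^{g(g-1)/4}\prod_{j=0}^{g-1}\Gamma(s-j/2).$$

The primitive Dirichlet character attached to $\Q(\sqrt D)$ is $\chi_D$. The letter $N$ denotes any squarefree integer divisible by the primes dividing $2|A|$. A superscript $N$ on an Euler product means that the factors at $p\mid N$ are omitted.

\section{The Weil representation and Siegel modular forms}

Elements of $\tilde\Gamma$ are pairs $(M,\phi)$, where $M\in Sp_{2g}(\Z)$ has bottom row $(C,D)$ and $\phi(Z)^2=\det(CZ+D)$. Write
$$n(B)=\begin{pmatrix}I&B\\0&I\end{pmatrix},\qquad a(U)=\begin{pmatrix}U&0\\0&(U^t)^{-1}\end{pmatrix},\qquad J=\begin{pmatrix}0&-I\\I&0\end{pmatrix}.$$
The Weil representation is given by
\begin{gather*}
\rho(n(B),1)\fe_\gamma=\ee(q(\gamma)B)\fe_\gamma,\qquad \rho(a(U),\phi)\fe_\gamma=\phi^{-\sigma}\fe_{\gamma U^{-1}},\\
\rho(J,\sqrt{\det Z})\fe_\gamma=\frac{\ee(-g\sigma/8)}{|A|^{g/2}}\sum_{\delta\in A^g}\ee\Big(-\sum_i\langle\gamma_i,\delta_i\rangle\Big)\fe_\delta,
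\end{gather*}
where $\sqrt{\det Z}=\ee(g/8)\det(Z/i)^{1/2}$. It is unitary and trivial on a congruence subgroup, and orthogonal sums of lattices give tensor products. See \cite{Zh} for these facts and for the relation to the adelic Weil representation.

A splitting $x=x^++x^-$ of $\Lambda\otimes\mathbb R$ into orthogonal positive and negative definite parts defines Siegel's theta function, which satisfies
\begin{equation}\label{eq:theta}
\Theta_\Lambda(Z)=\sum_{x\in(\Lambda')^g}\ee\big(q(x^+)Z+q(x^-)\overline Z\big)\fe_x,\qquad \Theta_\Lambda(MZ)=\phi^{b^+}\overline\phi^{\,b^-}\rho(M)\Theta_\Lambda(Z).
\end{equation}

A \textbf{modular form} is a holomorphic function that is invariant under $F|_{k,\rho}M=\phi^{-2k}\rho(M)^{-1}F(MZ)$ and has an expansion
$$F(Z)=\sum_{\gamma\in A^g}\ \sum_{0\le T\in q(\gamma)+\mathcal S}c(T,\gamma)\ee(TZ)\fe_\gamma.$$
It is a \textbf{cusp form} if only $T>0$ occur. Let $\tilde\Gamma_\infty$ be the subgroup with $C=0$. Since $2k\equiv\sigma\ (4)$, this subgroup fixes $\fe_0$ under $|_{k,\rho}$, and $c(T[U],\gamma U)=c(T,\gamma)$ for $U\in GL_g(\Z)$. The Petersson product is
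$$(F,G)=\int_{\tilde\Gamma\backslash\HH_g}\langle F,G\rangle\det Y^{k-g-1}\,dX\,dY.$$
The \textbf{cuspidal projection} of an invariant function of moderate growth is the cusp form having the same products with $S_k(\rho)$.

The following bound does not depend on the lattice. The argument is Siegel's, in the form given by Poor and Yuen \cite{PY}.

\begin{lem}\label{lem:bound}
A nonzero cusp form has a nonzero coefficient at a small index.
\end{lem}
\begin{proof}
The invariant function $\det Y^{k/2}\|F(Z)\|$ attains its maximum at a point $Z_0=X_0+iY_0$ of Siegel's fundamental domain. The minimum of $Y_0$ on nonzero integer vectors is at least $\sqrt3/2$, so $\det Y_0^{1/g}\ge\sqrt3/(2\eta_g)$. Choose $T$ in the support of $F$ with $t=\tr(TY_0)$ minimal. For $0<\varepsilon<1$, the function $F(Z_0+\zeta Y_0)\ee(-t\zeta)$ is holomorphic and bounded on $\mathrm{Im}\,\zeta\ge-\varepsilon$. The Phragm\'en--Lindel\"of principle gives
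$$\|F(Z_0)\|\le(1-\varepsilon)^{-gk/2}e^{-2\pi t\varepsilon}\|F(Z_0)\|.$$
Letting $\varepsilon\to0$ shows $t\le gk/4\pi$. Now use $g(\det T\det Y_0)^{1/g}\le t$.
\end{proof}

We also need two facts about rescaled hyperbolic planes.

\begin{lem}\label{lem:inv}
(i) The Weil representation of $H(M)^{2g}$ contains the regular representation of $Sp_{2g}(\Z/M\Z)$.

(ii) The Weil representation of $H(N)^g$ has a nonzero invariant $v=\sum_\gamma v(\gamma)\fe_\gamma$ such that, for $\lambda\in\Z^{g\times g}$,
$$v(\gamma\lambda)=\begin{cases}v(\gamma):&\gcd(\det\lambda,N)=1;\\0:&\text{otherwise.}\end{cases}$$
\end{lem}
\begin{proof}
(i) Apply the Fourier transform in one of the two isotropic coordinates. On the generators one sees that this turns the Weil representation of $H(M)$ into the permutation representation on $(\Z/M\Z)^{2g}$. For $2g$ copies we get the permutation representation on square matrices, where the orbit of the identity is free.

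(ii) By taking tensor products we may assume that $N=p$ is prime. The discriminant group is then the split quadratic space $\mathbb F_p^{2g}$. Its maximal isotropic subspaces $I$ fall into two families, which every reflection interchanges. Put $\epsilon(I)=\pm1$ according to the family. Each sum $\sum_{\gamma\in I^g}\fe_\gamma$ is invariant, and we take
$$v=\sum_I\epsilon(I)\sum_{\gamma\in I^g}\fe_\gamma.$$
The number $v(\gamma)$ depends only on the span $W$ of $\gamma$. It is $\pm1$ if $W$ is maximal isotropic, and $0$ if $W$ is not isotropic. If $W$ is isotropic of dimension less than $g$, then the reflection in an anisotropic vector of $W^\perp$ fixes $W$ and swaps the families, so again $v(\gamma)=0$. The claim follows.
\end{proof}

\section{The Siegel Eisenstein series}

In this section $\kappa$ is a weight with $2\kappa\equiv\sigma\ (4)$. The \textbf{Eisenstein series}
$$E_{\kappa,\Lambda}(Z,s)=\sum_{M\in\tilde\Gamma_\infty\backslash\tilde\Gamma}(\det Y^s\,\fe_0)\big|_{\kappa,\rho}M$$
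converges for $\kappa+2\,\mathrm{Re}\,s>g+1$. It continues meromorphically in $s$, with moderate growth in $Z$. Its components are finite combinations of translates of scalar Eisenstein series for a congruence subgroup, so the following theorem of Shimura applies \cite[Theorem 17.7]{S2}.

\begin{prop}\label{prop:shimura}
If $\kappa\ge(g+1)/2$, then $E_{\kappa,\Lambda}(Z,s)$ is regular at $s=0$. If $\kappa>(g+3)/2$, then its value there is a holomorphic modular form.
\end{prop}

For $B\in\Sym_g(\Q)$, let $\nu(B)=[B\Z^g+\Z^g:\Z^g]$, and let $G_\gamma(B)$ be the mean value of the periodic function $\ee(q(x)B)$ on $\gamma+\Lambda^g$.

\begin{defn}
Let $(S,\gamma)$ be an index of rank $g$ and $p$ a prime. Choose $j\ge0$ with $p^jS^{-1}\in8p|A|\,\Z_p^{g\times g}$. The \textbf{local factor} at $p$ is the finite sum
$$\alpha_p(S,\gamma;z)=\sum_{B\in p^{-j}\Sym_g(\Z)/\Sym_g(\Z)}\nu(B)^{e/2-z}\,\ee(SB)\,G_\gamma(-B),\qquad z\in\C.$$
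\end{defn}

Put $\chi_1=\chi_{(-1)^{\sigma/2}|A|}$ if $\sigma$ is even, and $\chi_2=\chi_{(-1)^{(\sigma-g)/2}|A|\det2S}$ if $\sigma-g$ is even. Any factor below that involves an undefined character is to be left out.

\begin{lem}\label{lem:density}
The local factor is independent of $j$, and it is a polynomial in $p^{e/2-z}$ with rational coefficients. For integers $t\ge0$, its value at $z=e/2+t$ is the representation density
$$\lim_{j\to\infty}p^{jg(g+1)/2}\,\mathrm{vol}\big\{x\in\gamma+(\Lambda\oplus H^t)^g\otimes\Z_p:\ q(x)\in S+p^j\mathcal S\otimes\Z_p\big\}.$$
If $2|A|$ and $\det2S$ are $p$-adic units, then
\begin{equation}\label{eq:good}
\alpha_p(S,\gamma;z)=\frac{1-\chi_1(p)p^{-z}}{1-\chi_2(p)p^{g/2-z}}\prod_{\substack{1\le i\le g\\ i\equiv\sigma\,(2)}}(1-p^{i-2z}).
\end{equation}
\end{lem}
\begin{proof}
Adding $H$ to $\Lambda$ multiplies $G_\gamma(B)$ by $\nu(B)^{-1}$, so it does not change $\alpha_p$. By orthogonality of characters, the sum at $z=e/2+t$ is therefore the $j$-th term of the displayed sequence.

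Let $\Delta\in p^j\mathcal S\otimes\Z_p$. The binomial series $u=(1+S^{-1}\Delta)^{1/2}$ converges, and it satisfies $u\equiv1\bmod p|A|$ and $S[u]=S+\Delta$. The substitution $x\mapsto xu$ shows that, for $j'\ge j$, all classes modulo $p^{j'}$ inside $S+p^j\mathcal S\otimes\Z_p$ have preimages of the same volume. So the sequence is constant from $j$ on. The polynomials for different $j$ thus take the same rational values at all the points $p^{-t}$, which proves the first two claims.

Formula \eqref{eq:good} is Siegel's count of isometric embeddings over $\mathbb F_p$; see \cite{Ki}.
\end{proof}

The definition and the lemma are local, and they apply equally to lattices over $\Z_p$.

\begin{prop}\label{prop:eis}
Let $\kappa\ge g/2+2$. The coefficients $a(S,\gamma)$ of $E_{\kappa,\Lambda}(Z,0)$ are rational. They are determined by $GL_g(\Z)$-invariance and the following two rules.

(i) If $S=\mathrm{diag}(S_1,0)$, then $a(S,\gamma)=0$ unless $\gamma_g=0$. In that case it is the coefficient $a(S_1,(\gamma_1,\dots,\gamma_{g-1}))$ in genus $g-1$. In genus $0$ the only coefficient is $1$.

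(ii) If $S>0$ and $N$ is chosen so that $\det2S$ is a unit at all $p\nmid N$, then
$$a(S,\gamma)=\frac{(-1)^{g(2\kappa-\sigma)/4}(2\pi)^{g\kappa}\det S^{\kappa-(g+1)/2}}{2^{g(g-1)/2}\,\Gamma_g(\kappa)\,|A|^{g/2}}\cdot\frac{L^N(\kappa-g/2,\chi_2)}{L^N(\kappa,\chi_1)\prod_i\zeta^N(2\kappa-i)}\cdot\prod_{p\mid N}\alpha_p(S,\gamma;\kappa),$$
where $i$ runs over the same range as in \eqref{eq:good}.
\end{prop}
\begin{proof}
(i) Let $Z_1$ be the upper left block of size $g-1$, and put $y=\det Y/\det Y_1$. The cosets for which the last column of $C$ vanishes are represented by $Mp_{2g-2}(\Z)$. They contribute $y^sE_{\kappa,\Lambda}(Z_1,s)\otimes\fe_0$. The other cosets form one orbit under the rational Klingen parabolic subgroup. Their constant term along its unipotent radical is an intertwining integral, and has the form $y^{(g+1)/2-\kappa-s}E'(Z_1,s)$. (See \cite[Section 1]{KR}; the computation is the same on the double cover.) By Proposition \ref{prop:shimura} in genus $g$ and $g-1$, the function $E'$ is regular at $s=0$. The constant term of a holomorphic modular form does not depend on $y$, so $E'(Z_1,0)=0$.

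(ii) Only cosets with $\det C\ne0$ contribute. They are parametrized by $B=C^{-1}D\in\Sym_g(\Q)$, with $|\det C|=\nu(B)$. We have $\phi(Z)=\xi\det((Z+B)/i)^{1/2}$ for a constant $\xi$ with $\xi^4=(-1)^g\nu(B)^2$. Put $Z=-B+i\varepsilon I$ in \eqref{eq:theta} and let $\varepsilon\to0$. Then $\Theta_\Lambda(MZ)\to\fe_0$, while $\varepsilon^{ge/2}\Theta_\Lambda(Z)\to|A|^{-g/2}\sum_\gamma G_\gamma(-B)\fe_\gamma$. It follows that
$$\fe_0\big|_{\kappa,\rho}M=\frac{(-1)^{g(2\kappa-\sigma)/4}}{|A|^{g/2}}\,\nu(B)^{e/2-\kappa}\det\Big(\frac{Z+B}{i}\Big)^{-\kappa}\sum_\gamma G_\gamma(-B)\fe_\gamma.$$
Now take the Fourier coefficient at $(S,\gamma)$. By the Chinese remainder theorem, the sum over $B$ modulo $\Sym_g(\Z)$ is $\prod_p\alpha_p(S,\gamma;\kappa+2s)$. The remaining integral
$$\int_{\Sym_g(\mathbb R)}\det(Z/i)^{-\kappa}|\det Z|^{-2s}\,\ee(-SZ)\,dX$$
is entire in $s$, and its value at $s=0$ is $2^{-g(g-1)/2}(2\pi)^{g\kappa}\Gamma_g(\kappa)^{-1}\det S^{\kappa-(g+1)/2}$ by \cite[Section 4]{S1}. Together with \eqref{eq:good} this gives the formula.

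To prove rationality, write $\sim$ for equality up to $\Q^\times$. Since $\pi^{l/2}/\Gamma(l/2)\sim\pi^{\lfloor l/2\rfloor}$, we have
$$\frac{\pi^{g\kappa}}{\Gamma_g(\kappa)}\sim\prod_{2\kappa-g<l\le2\kappa}\pi^{\lfloor l/2\rfloor}.$$
Each $\zeta(2\kappa-i)\sim\pi^{2\kappa-i}$ accounts for the two values $l=2\kappa-i$ and $l=2\kappa-i+1$. This leaves a factor $\pi^\kappa$ if $2\kappa$ is even, and a factor $\pi^{g/2-\kappa}$ if $2\kappa-g$ is even. These cancel against
$$L(\kappa,\chi_1)\sim\pi^\kappa|A|^{1/2},\qquad L(\kappa-g/2,\chi_2)\sim\pi^{\kappa-g/2}(|A|\det2S)^{1/2};$$
both characters have the right parity because $2\kappa\equiv\sigma\ (4)$. The square roots cancel too: the number of $\chi_1,\chi_2$ that occur is congruent to $g$ modulo $2$, and $2^{g\kappa}\det S^{\kappa-(g+1)/2}\sim\det(2S)^{\kappa-(g+1)/2}$.
\end{proof}

\section{Coefficient formula for $Q_{k,m,\beta}$}

\begin{defn}
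For an index $(m,\beta)$ of any rank $h$, put $\vartheta_{m,\beta}(Z)=\sum_{\lambda\in\Z^{h\times g}}\ee(m[\lambda]Z)\fe_{\beta\lambda}$ and
$$Q_{k,m,\beta}(Z,s)=\sum_{M\in\tilde\Gamma_\infty\backslash\tilde\Gamma}(\det Y^s\,\vartheta_{m,\beta})\big|_{k,\rho}M.$$
The \textbf{Poincar\'e square series} $Q_{k,m,\beta}(Z)$ is the value at $s=0$.
\end{defn}

Choose a representative $\beta\in(\Lambda')^h$, and consider the lattice
$$\Lambda_{m,\beta}=\{(v+\beta y,y):\ v\in\Lambda,\ y\in\Z^h\}\quad\text{with quadratic form}\quad(x,y)\mapsto q(x)-m[y].$$
It is even of signature $(b^+,b^-+h)$. Its dual consists of the pairs $(x,y)$ with $x\in\Lambda'$ and $2my\equiv(\langle\beta_i,x\rangle)_i\bmod\Z^h$. Let $\rho_{m,\beta}$ be its Weil representation. For $\delta\in(\Lambda_{m,\beta}'/\Lambda_{m,\beta})^g$ define
$$\Theta(Z)\fe_\delta=\sum_{(x,y)\in(\delta+\Lambda_{m,\beta}^g)/\Lambda^g}\ee(m[y]Z)\fe_x\ \in\C[A^g].$$
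In genus one this is the theta contraction of \cite{Ma}, and the next lemma is the theta decomposition of the Jacobi Eisenstein series \cite{W4}.

\begin{lem}\label{lem:decomp}
We have $Q_{k,m,\beta}(Z,s)=\Theta(Z)E_{k-h/2,\Lambda_{m,\beta}}(Z,s)$.
\end{lem}
\begin{proof}
The lattice $K=\{y\in\Z^h:\beta y\in\Lambda\}$ is even and positive definite for the form $m$, and $\Lambda\oplus K(-1)$ has finite index in $\Lambda_{m,\beta}$. The map $\Theta(Z)$ is a composite of two maps. The first sends $\fe_\delta$ to the sum of the cosets of $(\Lambda\oplus K(-1))^g$ contained in $\delta$; it intertwines the Weil representations. The second is contraction with $\Theta_K(Z)$. By \eqref{eq:theta},
$$\Theta(MZ)=\phi^h\rho(M)\Theta(Z)\rho_{m,\beta}(M)^{-1}.$$
Since $\Theta(Z)\fe_0=\vartheta_{m,\beta}(Z)$, the two series agree term by term.
\end{proof}

By Proposition \ref{prop:shimura}, $Q_{k,m,\beta}$ is therefore well defined for $h\le g<k$. It is holomorphic if also $k\ge g+2$.

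For $F\in M_k^0(\rho)$, let $\Phi F$ be the form of genus $g-1$ with coefficients $c(\mathrm{diag}(T_1,0),(\gamma,0))$. It lies in the space $M^0_k$ of genus $g-1$. The kernel of $\Phi$ on $M_k^0(\rho)$ is $S_k(\rho)$.

\begin{prop}\label{prop:coeff}
Let $k\ge g+2$ and $h\le g$. For $\gamma\in(\Lambda')^g$, the coefficient of $Q_{k,m,\beta}$ at $(T,\gamma)$ is
$$c(T,\gamma)=\sum_{\substack{r\in(\langle\beta_i,\gamma_j\rangle)+\Z^{h\times g}\\ 4T-m^{-1}[r]\ge0}}a\Big(T-\tfrac14m^{-1}[r],\ \big(\gamma,\tfrac12m^{-1}r\big)\Big),$$
where $a$ is given by Proposition \ref{prop:eis} for the lattice $\Lambda_{m,\beta}$ and the weight $\kappa=k-h/2$. This is a finite sum of rational numbers. Moreover $Q_{k,m,\beta}\in M_k^0(\rho)$, and $\Phi Q_{k,m,\beta}$ is the series of genus $g-1$ with the same index.
\end{prop}
\begin{proof}
The formula is Lemma \ref{lem:decomp} with $r=2my$. If $T=\mathrm{diag}(T_1,0)$, then the last column of every $r$ in the sum is zero. Also, $(\gamma_g,0)\in\Lambda_{m,\beta}$ if and only if $\gamma_g\in\Lambda$. The last two claims now follow from Proposition \ref{prop:eis}(i) and $GL_g(\Z)$-invariance.
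\end{proof}

This proves Theorem \ref{thm:main}(i). Next we remove the terms that are singular at $N$. Put
$$Q^N_{k,m,\beta}=\sum_{N\Z^h\subseteq u\Z^h\subseteq\Z^h}\mu(u)\,Q_{k,m[u],\beta u},\qquad \mu(u)=\prod_{p^j\|\det u}(-1)^jp^{j(j-1)/2},$$
where the sum runs over the intermediate lattices $u\Z^h$. The factor of $\mu$ at $p$ is the M\"obius function of the subspaces of $\mathbb F_p^h$. So the effect on $\vartheta_{m,\beta}$ is to keep exactly those $\lambda$ that have rank $h$ modulo each $p\mid N$.

\begin{lem}\label{lem:cusp}
If $k\ge g+2$ and $h=g$, then $Q^N_{k,m,\beta}$ is a cusp form.
\end{lem}
\begin{proof}
Its image under $\Phi$ is the same series in genus $g-1$. That series is zero for all $s$, since no matrix of size $g\times(g-1)$ has rank $g$.
\end{proof}

\section{Scalar products and the standard $L$-function}

From now on $k>g$. For $F\in S_k(\rho)$ and an index of rank $g$, define
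$$D(F,m,\beta;w)=\sum_{\substack{\lambda\in\Z^{g\times g}/GL_g(\Z)\\ \det\lambda\ne0}}\frac{c(m[\lambda],\beta\lambda)}{|\det\lambda|^{k-1+w}}.$$
Let $D^N$ be the subsum over $\det\lambda$ prime to $N$. Both converge for large $\mathrm{Re}\,w$, by Hecke's bound.

\begin{lem}\label{lem:unfold}
Series $Q_{k,m,\beta}$ of rank $h<g$ are orthogonal to all cusp forms. In rank $g$, the function $D(F,m,\beta;w)$ is meromorphic and is regular at $w=k-g$. Its value there is $(F,Q_{k,m,\beta})$ times a nonzero constant independent of $F$. The same holds for $D^N$ and $Q^N_{k,m,\beta}$.
\end{lem}
\begin{proof}
For large $\mathrm{Re}\,s$, unfold $(F,Q_{k,m,\beta}(\cdot,\overline s))$ to $\tilde\Gamma_\infty\backslash\HH_g$ and integrate over $X$. Only those $\lambda$ with $m[\lambda]>0$ remain, and there are none if $h<g$. If $h=g$, then integration over $Y$ gives
$$(F,Q_{k,m,\beta}(\cdot,\overline s))=2\,\Gamma_g(z)\det(4\pi m)^{-z}\,D(F,m,\beta;k-g+2s),\qquad z=k+s-\tfrac{g+1}2.$$
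The left side is meromorphic and regular at $s=0$, by Lemma \ref{lem:decomp} and Proposition \ref{prop:shimura}. The factor $\Gamma_g(z)$ is finite and nonzero there because $k>g$. The proof for $Q^N$ is identical.
\end{proof}

Every $F\in S_k(\rho)$ lifts to a $\C[A^g]$-valued cusp form on $Sp_{2g}(\Q)\backslash Mp_{2g}(\mathbb A)$. Under the preimage of $Sp_{2g}(\hat\Z)$, the lift transforms in the same way as the theta function of $\Lambda$. In particular it is invariant under $Sp_{2g}(\Z_p)$ for $p\nmid N$. The spherical Hecke algebras at these primes act by commuting normal operators, so $S_k(\rho)$ has a basis of \textbf{eigenforms}.

An eigenform determines unramified representations $\pi_p$. We write
$$L_p(w,F)=L(w,\pi_p\times\chi_\Lambda)$$
for the standard $L$-factor twisted by the discriminant character of $\Lambda$. It has degree $2g+1$ if $k\in\Z$, and degree $2g$ otherwise. (In the second case, conventions differ by a fixed character of conductor dividing $8$. This will not matter.)

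Let $p\nmid N$. For $n\ge2$ with $n\equiv e\ (2)$, let $\Lambda_n$ be the unimodular $\Z_p$-lattice of rank $n$ that differs from $\Lambda\otimes\Z_p$ by hyperbolic planes. Let $\omega_n$ be the Weil representation of $Mp_{2g}(\Q_p)$ on Schwartz functions on $(\Lambda_n\otimes\Q_p)^g$, and let $\varphi$ be the characteristic function of $\Lambda_n^g$. We use the unramified doubling integral, computed in \cite[Part A]{GPR} and, for the double cover, in \cite{Li,Ga}. It states that for large $n=2w+2g$, the operator
\begin{equation}\label{eq:doubling}
\int_{Sp_{2g}(\Q_p)}\overline{\langle\omega_n(M)\varphi,\varphi\rangle}\,\pi_p(M)\,dM
\end{equation}
multiplies the spherical vector by $\epsilon_p(w)L_p(w,F)$. Here $Sp_{2g}(\Z_p)$ and $\Lambda_n^g$ have volume $1$, and
$$\epsilon_p(w)=\begin{cases}(1-\chi_\Lambda(p)p^{-w-g})\prod_{j=0}^{g-1}(1-p^{-2w-2j}):&k\in\Z;\\[2pt] \prod_{j=0}^{g-1}(1-p^{-2w-2j-1}):&k\notin\Z.\end{cases}$$
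The product $\epsilon^N(w)=\prod_{p\nmid N}\epsilon_p(w)$ converges absolutely and is nonzero near $w=k-g$.

By an \textbf{extension} of an index $(T,\gamma)$ we mean a class $b\in GL_g(\Q)/GL_g(\Z)$ such that $b^{-1}$ is integral with determinant prime to $N$, and $(T[b],\gamma b)$ is again an index. An index has finitely many extensions. For $p\nmid N$ the factor $\alpha_p$ does not depend on $\gamma$. We define polynomials $\alpha_p^*$ in $p^{-z}$ recursively by
$$\alpha_p(T;z)=\sum_b|\det b|^{2z-g-1}\alpha_p^*(T[b];z),$$
summing over the extensions whose determinant is a power of $p$.

These polynomials are primitive densities. Indeed, sort the solutions $x\in\Lambda_n^g$ of $q(x)=T$ by the lattice $b\Z_p^g=\{u:xu\in\Lambda_n\}$. The substitution $x\mapsto xb$ makes $x$ primitive. It scales volumes by $|\det b|_p^n$, and $T\mapsto T[b]$ scales them by $|\det b|_p^{g+1}$. Hence $\alpha^*_p(T;n/2)$ is the density of primitive solutions, and the solutions belonging to $b$ have density
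\begin{equation}\label{eq:class}
|\det b|^{n-g-1}\alpha_p^*(T[b];n/2).
\end{equation}

\begin{lem}\label{lem:alpha}
The product $\alpha^*(T;z)=\prod_{p\nmid N}\alpha_p^*(T;z)$ is regular and nonzero at $z=k$.
\end{lem}
\begin{proof}
Since $2k\ge2g+1$, the lattice $\Lambda_{2k}$ splits off $H^g$. It therefore represents $T$ primitively, so $\alpha_p^*(T;k)>0$. Almost all factors are given by \eqref{eq:good}. The resulting Dirichlet $L$-functions are evaluated to the right of $1$, with one exception: if $(g,k)=(1,3/2)$, then $L(1,\chi_2)$ occurs. In that case $\chi_2$ is odd, so this value is also finite and nonzero.
\end{proof}

\begin{prop}\label{prop:identity}
For every eigenform $F$ and every index $(T,\gamma)$ of rank $g$,
\begin{equation}\label{eq:identity}
\epsilon^N(w)L^N(w,F)\,c(T,\gamma)=\sum_b|\det b|^{w-k+g}\,\alpha^*(T[b];w+g)\,D^N(F,T[b],\gamma b;w),
\end{equation}
where $b$ runs through the extensions of $(T,\gamma)$.
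\end{prop}
\begin{proof}
Fix $p\nmid N$. Every class in $GL_g(\Q_p)/GL_g(\Z_p)$ has a representative $u\in GL_g(\Z[1/p])$ with $\det u>0$. Let $\tilde u\in Mp_{2g}(\Q_p)$ lie over $a(u)$. Then
$$\omega_n(n(B)\tilde u)\varphi(x)=\psi_p(\tr q(x)B)\,\chi(\tilde u)\,(\det u)^{-n/2}\varphi(xu).$$
Here $\psi_p$ is the standard additive character, and $\chi$ is a unitary character that does not depend on $n$.

Let $W$ be the Fourier coefficient at $(T,\gamma)$ of the adelic lift of $F$, viewed as a function on $Mp_{2g}(\Q_p)$. We divide by the archimedean exponential, so that $W(1)=c(T,\gamma)$. Then
$$W(n(B)\tilde u)=\psi_p(\tr TB)\,\chi(\tilde u)\,(\det u)^{-k}c(T[u],\gamma u).$$
To see this, use left invariance under the rational element $a(u)$ to move $\tilde u$ to the other places. This replaces $T$ by $T[u]$. The real place contributes $(\det u)^{-k}$, the other finite places replace $\gamma$ by $\gamma u$, and the factor $\chi(\tilde u)$ comes from the product formula for Weil indices.

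Now apply \eqref{eq:doubling} to $F$ and take the coefficient at $(T,\gamma)$. The integral converges absolutely for large $n$, since $W$ is bounded. In Iwasawa coordinates the measure is $(\det u)^{g+1}dB$, summed over $u$. The integral over $B$ produces the density $\delta(u)$ of the solutions of $q(x)=T$ with both $x$ and $xu$ in $\Lambda_n^g$. As $n/2+k-g-1=k-1+w$, we obtain
$$\epsilon_p(w)L_p(w,F)c(T,\gamma)=\sum_u(\det u)^{1-k-w}\,\delta(u)\,c(T[u],\gamma u).$$
A solution belonging to $b$ satisfies $xu\in\Lambda_n^g$ exactly when $u=b\lambda$ with $\lambda$ integral. By \eqref{eq:class},
\begin{equation}\label{eq:local}
\epsilon_p(w)L_p(w,F)c(T,\gamma)=\sum_b|\det b|^{w-k+g}\alpha_p^*(T[b];w+g)\sum_\lambda\frac{c(T[b\lambda],\gamma b\lambda)}{|\det\lambda|^{k-1+w}},
\end{equation}
where $b$ and $\lambda$ have $p$-power determinant.

Both sides of \eqref{eq:local} are power series in $p^{-w}$ that converge near $0$. They agree on a sequence tending to $0$, so they are equal. The operators on the right for different primes commute, because $\alpha_p^*(T;z)$ depends only on the class of $T$ over $\Z_p$. Composing them for all $p\nmid N$ gives \eqref{eq:identity} for large $\mathrm{Re}\,w$, and then for all $w$ by continuation.
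\end{proof}

We can now describe the cusp forms that the series $Q^N$ miss, in every weight $k>g$.

\begin{prop}\label{prop:kernel}
The value $L^N(k-g,F)$ is finite for every eigenform. For $F\in S_k(\rho)$, the following are equivalent:

(a) $F$ is orthogonal to $Q^N_{k,m,\beta}$ for all small indices of rank $g$;

(b) $F$ is a sum of eigenforms $F_i$ with $L^N(k-g,F_i)=0$;

(c) $D^N(F,m,\beta;k-g)=0$ for all indices of rank $g$.
\end{prop}
\begin{proof}
The right side of \eqref{eq:identity} is regular at $w=k-g$, by Lemmas \ref{lem:unfold} and \ref{lem:alpha}. This proves finiteness. Let $\mathcal L$ be the endomorphism of $S_k(\rho)$ that multiplies each eigenform $F$ by $\epsilon^N(k-g)L^N(k-g,F)$. By linearity, for every cusp form $F$ the coefficient of $\mathcal LF$ at $(T,\gamma)$ is
$$\sum_b\alpha^*(T[b];k)\,D^N(F,T[b],\gamma b;k-g).$$
Note that $\det T[b]<\det T$ unless $b$ is trivial.

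If (a) holds, then $\mathcal LF$ has no nonzero coefficient at a small index. So $\mathcal LF=0$ by Lemma \ref{lem:bound}, which is (b). If $\mathcal LF=0$, then (c) follows by induction on $\det T$, because $\alpha^*(T;k)\ne0$. Finally, (c) implies (a) by Lemma \ref{lem:unfold}.
\end{proof}

\section{Weights $k>3g/2$}

We use the following consequence of \cite[Theorem 1.5.2]{Ar} for integral $k$, and of \cite[Theorem 1.1]{GI} otherwise. (For the results left pending in \cite{Ar}, see \cite{AG,HD}.) If $F$ is an eigenform and $N$ is divisible by enough primes, then
\begin{equation}\label{eq:arthur}
L^N(w,F)=\prod_i\prod_{j=1}^{d_i}L^N\Big(w+\frac{d_i+1}2-j,\ \tau_i\Big).
\end{equation}
Here $\tau_i$ is a self-dual unitary cuspidal representation of $GL_{n_i}(\mathbb A)$, and $\sum_in_id_i\le2g+1$. If $n_i=1$, then $\tau_i$ is a character of order at most two and $d_i\equiv2k+1\ (2)$.

We also use the theorem of Jacquet and Shalika \cite{JS} that $L^N(w,\tau_i)$ has no zeros on $\mathrm{Re}\,w\ge1$. The next lemma reflects known bounds on Satake parameters and poles \cite{DHL,KR,S2}. We include a proof that covers both kinds of weight.

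\begin{lem}\label{lem:d}
In \eqref{eq:arthur} we have $d_i\le g+1$ for all $i$.
\end{lem}
\begin{proof}
Suppose that $d_1\ge g+2$. Then $\tau_1$ is a character $\chi$, and $d_i\le g-1$ for $i\ne1$. So the twist of $L^N(w,F)$ by $\chi$ has a pole at $w_0=(d_1+1)/2>g/2+1$.

Choose $(T,\gamma)$ with $c(T,\gamma)\ne0$. Enlarge $N$ so that $\det2T$ and the conductor of $\chi$ are units at all $p\nmid N$, and put $\chi(n)=0$ if $\gcd(n,N)>1$. Only the trivial extension now occurs in \eqref{eq:identity}. This is an identity of Dirichlet series in $w$, so we may twist it by $\chi$. The twists of $\epsilon^N(w)$ and $\alpha^*(T;w+g)$ are regular and nonzero for $\mathrm{Re}\,w>1$. Hence
$$D_\chi(w)=\sum_\lambda\chi(|\det\lambda|)\,c(T[\lambda],\gamma\lambda)\,|\det\lambda|^{1-k-w}$$
has a pole at $w_0$.

Let $\chi(-1)=(-1)^\iota$ with $\iota\in\{0,1\}$, and put $l=g/2+\iota$. The components of
$$\theta(Z)=\sum_{\lambda\in\Z^{g\times g}}\chi(\det\lambda)(\det\lambda)^\iota\,\ee(T[\lambda]Z)\fe_{\gamma\lambda}$$
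are theta series with harmonic coefficients, so they are modular of weight $l$ for a congruence subgroup \cite{Fr}. The function $|\langle F,\theta\rangle|\det Y^{(k+l)/2}$ is therefore invariant under a congruence subgroup and rapidly decreasing. By comparison with the Eisenstein series of weight $0$, the integral
$$\int_{\tilde\Gamma_\infty\backslash\HH_g}\langle F,\theta\rangle\det Y^{s+(k+l)/2-g-1}\,dX\,dY$$
converges absolutely for $\mathrm{Re}\,s>(g+1)/2$. For large $\mathrm{Re}\,s$ it equals
$$2\,\Gamma_g(z)\det(4\pi T)^{-z}D_\chi(2s-g/2),\qquad z=s+\tfrac{k+l-g-1}2.$$
Thus $D_\chi$ is holomorphic for $\mathrm{Re}\,w>g/2+1$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:nonzero}
If $k>3g/2$, then $L^N(k-g,F)\ne0$ for every eigenform $F$.
\end{prop}
\begin{proof}
Enlarging $N$ multiplies $L^N$ by an entire function, so we may assume \eqref{eq:arthur}. At $w=k-g$, the smallest argument belonging to $\tau_i$ is $w_i=k-g-(d_i-1)/2$.

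If $n_i\ge2$, then $d_i\le g$. Since $k-g\ge(g+1)/2$, we get $w_i\ge1$. If $n_i=1$, then $w_i\ge k-3g/2>0$ by Lemma \ref{lem:d}. In this case $w_i$ is an integer, because $d_i\equiv2k+1\ (2)$, so again $w_i\ge1$. Therefore no factor of \eqref{eq:arthur} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Propositions \ref{prop:kernel} and \ref{prop:nonzero}, no nonzero cusp form is orthogonal to all $Q^N_{k,m,\beta}$ with small index of rank $g$. This is the first claim. If $k\ge g+2$, then these series are cusp forms by Lemma \ref{lem:cusp}, so they span the kernel of $\Phi$.

The hypotheses on $k$ remain true in genus $g-1$. By Proposition \ref{prop:coeff} and induction on $g$, the images under $\Phi$ of the series with small index of rank less than $g$ span the space $M_k^0$ of genus $g-1$. (In genus $0$ this space is $\C$, and the empty index gives the constant $1$.) Hence the series with small index span $M_k^0(\rho)$.
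\end{proof}

\begin{rem}\label{rem:parity}
Suppose that $k>3g/2$ and $k\ge g+2$, but that $2k\equiv\sigma+2\ (4)$. Let $\Lambda_1=A_2\oplus H(3)^{2g}$, where $A_2$ is the root lattice. Its Weil representation $\rho_1$ has nonzero invariants by Lemma \ref{lem:inv}(i). The matrices $\rho_1(n(B))$ and $\rho_1(J)$ have entries in $\Q(\sqrt{-3})$, and complex conjugation inverts them. So there is a nonzero rational invariant $v$.

Contraction with $v$ maps $S_k(\rho\otimes\rho_1)$ onto $S_k(\rho)$, since it sends $F\otimes v$ to $\|v\|^2F$. Theorem \ref{thm:main} applies to $\Lambda\oplus\Lambda_1$. It therefore gives a finite spanning set of $S_k(\rho)$ with rational coefficients in this parity as well.
\end{rem}

\section{Weights $k\le3g/2$}

Let $g<k\le3g/2$. Choose $g_0\in\{0,1\}$ with $g+g_0\equiv2k\ (2)$, and put
$$d=g-g_0,\qquad k_0=k-\frac{g+g_0}2.$$
Then $k_0$ is an integer with $1\le k_0\le d$. Fix a newform $f$ of weight $2k_0$, trivial character and odd prime level $\ell$. Its $L$-functions are normalized to have center $1/2$.

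\begin{lem}\label{lem:lift}
There is a cuspidal representation $\pi$, generated by a holomorphic form of genus $g$ and weight $k$, such that for all quadratic characters $\chi$ and up to finitely many Euler factors,
$$L(w,\pi\times\chi)=L(w,\pi_0\times\chi)\prod_{j=1}^dL\Big(w+\frac{d+1}2-j,\ f\otimes\chi_0\chi\Big).$$
Here $\chi_0\in\{1,\chi_{-4}\}$, and $\pi_0$ is a cuspidal representation of genus $g_0$. If $g_0=0$, the first factor means $L(w,\chi)$ for $k\in\Z$ and $1$ otherwise.
\end{lem}
\begin{proof}
Let $\tau$ be the representation of $PGL_2(\mathbb A)$ attached to $f\otimes\chi_{-4}^{k_0}$. Each $\tau_p$ is the irreducible submodule of a principal series $\mu_p\times\mu_p^{-1}$, and $(-1)^{k_0}\prod_p\mu_p(-1)=1$. Under these conditions Ikeda and Yamana \cite[Theorem 1.1]{IY} construct a representation $\Pi$ in the holomorphic cusp forms of genus $g+g_0$ and weight $k_0+(g+g_0)/2=k$. For almost all $p$, its component $\Pi_p$ is the degenerate principal series attached to $\mu_p$. If $g_0=0$, we take $\pi=\Pi$ and read off the Satake parameters.

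If $g_0=1$, restrict the forms in $\Pi$ to $Mp_{2g}\times Mp_2$. The restriction is not identically zero, because $\Pi$ is stable under finite adelic translation and the rational points are dense in the real group. The restrictions are holomorphic cusp forms of weight $k$ in both variables. So there is a nonzero equivariant map $\Pi\to\pi\boxtimes\pi_0$, with $\pi$ and $\pi_0$ irreducible and cuspidal.

Atobe \cite[Theorem 1.8(5)]{At} determines the unramified quotients $\pi_p\boxtimes\pi_{0,p}$ of $\Pi_p$ when $\mu_p$ is unitary and unramified, which holds for $p\nmid2\ell$ by Deligne's bound. The Satake parameter of $\pi_p$ consists of that of $\pi_{0,p}$ together with the numbers $x^{\pm1}p^{(d+1)/2-j}$ for $1\le j\le d$, where $x=(\mu_p\chi_{-4}^{\lfloor(g+1)/2\rfloor})(p)$. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
For a prime $D\equiv1\ (4)$ different from $\ell$, let $\Lambda_1=\Z^{2k}$ with the form
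$$x_1^2+\dots+x_{2k-1}^2+Dx_{2k}^2.$$
Then $\chi_0\chi_{\Lambda_1}=\xi\chi_D$, where $\xi$ has conductor dividing $8$ and does not depend on $D$. The root number of $f\otimes\xi\chi_D$ is $\xi(-\ell)\chi_D(\ell)$ times that of $f$. It is therefore $-1$ for infinitely many $D$. By \eqref{eq:arthur} in genus $g_0$, the partial $L$-function of $\pi_0\times\chi_{\Lambda_1}$ is entire for all but finitely many $D$. Fix $D$ with both properties.

At $w=k-g$, the factor $j=k_0$ in Lemma \ref{lem:lift} is $L(1/2,f\otimes\xi\chi_D)=0$, and the other factors are finite. So
$$L^N(k-g,\pi\times\chi_{\Lambda_1})=0$$
whenever $N$ is divisible by enough primes.

Next we realize $\pi$ by a vector-valued form. Let $\mathcal F\ne0$ be a finite-dimensional $\tilde\Gamma$-stable space of holomorphic forms of weight $k$ in $\pi$. The action of $\tilde\Gamma$ on $\mathcal F\otimes\C[(\Lambda_1'/\Lambda_1)^g]$ factors through $Sp_{2g}(\Z/M\Z)$ for some $M$. By Lemma \ref{lem:inv}(i), it acquires a nonzero invariant after tensoring with the Weil representation of $H(M)^{2g}$. This invariant is a cusp form $F_0$ for $\Lambda_0=\Lambda_1\oplus H(M)^{2g}$, with components in $\mathcal F$.

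Since $\chi_{\Lambda_0}=\chi_{\Lambda_1}$, the form $F_0$ is an eigenform with $L^N(k-g,F_0)=0$ for a suitable $N$. Proposition \ref{prop:kernel} gives
$$D^N(F_0,m,\beta_0;k-g)=0\quad\text{for all indices }(m,\beta_0)\text{ of rank }g.$$

It remains to deal with the primes dividing $N$. Put $\Lambda=\Lambda_0\oplus H(N)^g$ and $F=F_0\otimes v$, with $v$ as in Lemma \ref{lem:inv}(ii). Then $\sigma=2k$, and $F$ is a nonzero cusp form. Let $(m,\beta)$ be an index of rank $g$, and write $\beta=(\beta_0,\beta_1)$. If $v(\beta_1)=0$, then every term of $D(F,m,\beta;w)$ vanishes. Otherwise $(m,\beta_0)$ is an index for $\Lambda_0$, and
$$D(F,m,\beta;w)=v(\beta_1)\,D^N(F_0,m,\beta_0;w),$$
which vanishes at $w=k-g$. By Lemma \ref{lem:unfold}, $F$ is orthogonal to all Poincar\'e square series of rank at most $g$.
\end{proof}

\section{Example - genus two and weight four}

Take $\Lambda=0$, $g=2$, $k=4$ and $m=\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$. Then $\Lambda_{m,0}=A_2(-1)$ and $\kappa=3$, which is outside the range of absolute convergence. Over each $\Z_p$, the lattice $A_2(-1)\oplus H^2$ is isomorphic to $E_6$.

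For $S=m$ we have $\chi_1=\chi_{-3}$ and $\chi_2=1$. Formula \eqref{eq:good} also holds at $p=2$ here, and counting modulo $3$ gives $\alpha_3=\frac{72}{81}\cdot\frac{20}{27}$. Proposition \ref{prop:eis} yields
$$a(m,0)=\frac{8\pi^5}{\sqrt3}\cdot\frac{27}{2\pi^2}\cdot\frac{81\sqrt3}{4\pi^3}\cdot\frac{160}{243}=1440.$$
This is the number $72\cdot20$ of pairs of roots of $E_6$ with inner product $1$, as Siegel's theorem predicts. The other terms in Proposition \ref{prop:coeff} are also representation numbers of $E_6$, and the coefficient of $Q_{4,m,0}$ at $m$ is
$$1440+18\cdot432+12\cdot270+36\cdot27+12=13440.$$
This equals $240\cdot56$, the corresponding coefficient of the genus two theta series of $E_8$, which spans $M_4(Sp_4(\Z))$.

\end{document}
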